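\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{nota*}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\title[Fano compactifications of $\A^3$ and of homology $3$-cells]
{Deformation classes of Fano $3$-folds which compactify the affine $3$-space or an affine homology $3$-cell}
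\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exactly $84$ of the $105$ deformation classes of smooth Fano $3$-folds have a member containing the affine $3$-space.
When the second Betti number is at least two, they are precisely the classes of rational $3$-folds.
We also show that if a smooth Fano $3$-fold contains an affine homology $3$-cell, then its intermediate Jacobian is a product of Jacobians of curves.
Consequently affine homology $3$-cells occur in no further class, with one possible exception.
No condition is imposed on the boundary or on the log canonical divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties are complex, and all Fano $3$-folds are smooth.
An \textit{affine homology $3$-cell} is a smooth affine $3$-fold with the integral homology of a point.

Hirzebruch \cite{Hir} asked for the compactifications of $\A^n$ with second Betti number $B_2=1$.
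For projective $3$-folds the answer was completed by Furushima \cite{Fur93}: the ambient space is $\P^3$, the quadric $\Q^3$, the quintic del Pezzo $3$-fold $V_5$, or a special Fano $3$-fold of genus $12$, and all four cases occur.
The same arguments show that an affine homology $3$-cell in a Fano $3$-fold with $B_2=1$ is isomorphic to $\A^3$ (see \cite{Fur00} and \cite[\S 1]{Nag19}).
Kishimoto proposed the next case.

\begin{prob}[{\cite{Kis}}]\label{prob:Kis}
Classify the embeddings of contractible affine $3$-folds $U$ into Fano $3$-folds $V$ with $B_2(V)=2$.
\end{prob}

Write $D=V\setminus U$.
Compactifications of $\A^3$ with reducible boundary were studied by M\"uller-Stach \cite{Mul}.
Kishimoto \cite{Kis} treated Problem \ref{prob:Kis} when $K_V+D$ is not nef, and further examples were given in \cite{Nag19}.
When $K_V+D\sim 0$, Nagaoka \cite{Nag18} found that $V$ runs over exactly $14$ deformation classes, and he classified the embeddings into blow-ups of $\P^3$ in \cite{Nag20}.
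For arbitrary $B_2$, Huang and Montero \cite{HM} classified the Fano $3$-folds which compactify the vector group equivariantly.
In a related direction, \cite{AFMY} shows that the general member of $87$ classes contains the torus $(\C^*)^3$.

Once the condition on $K_V+D$ is dropped, there is no a priori bound on the degree or the singularities of $D$.
We consider the ambient spaces in this generality, and for every value of $B_2$.

\begin{prob}\label{prob:main}
Which deformation classes of Fano $3$-folds have a member that contains $\A^3$, or an affine homology $3$-cell, as a Zariski open subset?
\end{prob}

We number the classes of \cite{MM,MM03} as in \cite{Calabi}, so that No.\ $a$-$b$ has $B_2=a$.
Our first theorem solves Problem \ref{prob:main} for $\A^3$.

\begin{thm}\label{thm:A3}
For a deformation class of Fano $3$-folds with $B_2\geq 2$, the following are equivalent:
\begin{enumerate}
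\item[\textup{(1)}] Some member contains $\A^3$.
\item[\textup{(2)}] The members are rational.
\item[\textup{(3)}] The class is none of the following eight:
\begin{equation}\label{eq:eight}
\textup{Nos.\ 2-1, 2-2, 2-3, 2-5, 2-6, 2-8, 2-11, 3-1.}
\end{equation}
\end{enumerate}
\end{thm}

The equivalence of (2) and (3) is known (see Theorem \ref{thm:known}); the point is that they imply (1).
The corresponding statement fails for $B_2=1$.
For example, a smooth intersection $V_4$ of two quadrics in $\P^5$ is rational and never contains $\A^3$.
The hardest case of Theorem \ref{thm:A3} is to find $\A^3$ in the blow-up of some $V_4$ along an elliptic curve.

Irrationality does not by itself exclude affine homology $3$-cells, because it is not known whether they are rational.
Our second theorem shows that the Clemens--Griffiths obstruction does exclude them.

\begin{thm}\label{thm:cell}
Let $V$ be a Fano $3$-fold which contains an affine homology $3$-cell.
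Then the intermediate Jacobian $J(V)$, with its principal polarization, is a product of Jacobians of curves.
In particular, one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $V$ is rational.
\item[\textup{(b)}] $V$ is of No.\ \textup{2-1}, and it is a blow-up of a del Pezzo $3$-fold $V_1$ of degree one such that $J(V_1)$ is a product of Jacobians.
\end{enumerate}
\end{thm}

A general $V_1$ does not have the property in (b) (see the references in \cite{Zha}).
We know of no smooth $V_1$ which has it, but we do not prove that there is none.
Together with the results for $B_2=1$, the two theorems give the following.

\begin{cor}\label{cor:main}
Exactly $84$ deformation classes of Fano $3$-folds have a member containing $\A^3$.
Their numbers for $B_2=1$, $2$, $3$, $4$ and $B_2\geq 5$ are $4$, $29$, $30$, $13$ and $8$ respectively.
No member of any other class contains an affine homology $3$-cell, except possibly for special members of No.\ \textup{2-1}.
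\end{cor}

Thus, up to this one exception, the ambient spaces in Problem \ref{prob:Kis} form $29$ classes.
We do not classify the embeddings themselves, nor the individual members of a class which contain $\A^3$.

The paper is organized as follows.

In \S\ref{sec:charts} we prepare lemmas which produce copies of $\A^3$ in blow-ups, and in \S\ref{sec:blowups} we apply them to $75$ classes.
Many of these classes appear in the papers cited above; we include them because the argument is uniform.
The other five classes are treated in \S\ref{sec:quadric} and \S\ref{sec:V4}.

We turn to Theorem \ref{thm:cell} in \S\ref{sec:boundary}.
There we identify $H^3(V,\Z)$ with the first cohomology of a resolution of $D$, in the spirit of Peternell and Schneider \cite{PS88}, and we express the polarization by the singularities of $D$.
In \S\ref{sec:roots} we use the ampleness of $-K_V$ to show that a nef component of $D$ of irregularity at least two is swept out by rational curves which all meet a fixed point or a fixed rational curve.
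In \S\ref{sec:jac} we deduce that such components give Jacobian factors of $J(V)$, and we finish the proofs of both theorems.

\begin{nota*}
We use the following notation:
\begin{itemize}
\item $V_d$: a smooth del Pezzo $3$-fold of degree $d$.
\item $\F_1$: the blow-up of $\P^2$ at a point.
\item $\Bl_Z W$: the blow-up of $W$ along $Z$.
\item $g(C)$: the genus of a smooth projective curve $C$.
\item $J(X)$: the (intermediate) Jacobian of a curve or a $3$-fold $X$, as a principally polarized abelian variety.
\end{itemize}
\end{nota*}

\section{Charts of blow-ups}\label{sec:charts}

\begin{defi}
Let $W$ be a smooth projective $3$-fold.
A \textit{chart} of $W$ is an open subset $A\cong\A^3$.
A surface $S\subset W$ is a \textit{coordinate surface} for $A$ if $S\cap A=\{x=0\}$ for some polynomial coordinates $x,y,z$ of $A$.
\end{defi}

The first lemma is an instance of affine modification \cite{KZ}.
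We modify along the cylinder over the center, and not along the coordinate surface which contains it.
For this reason the center may have any genus and any number of points at infinity.

\begin{lem}\label{lem:chart}
Let $A$ be a chart of $W$, and let $Z\subset W$ be a smooth curve, possibly disconnected.
Suppose that $Z\cap A$ is empty or lies in a coordinate surface.
Then $\Bl_Z W$ has a chart.
The blow-up of $W$ at any point also has a chart.
\end{lem}

\begin{proof}
We may assume that the center meets $A$.
In suitable coordinates the ideal of $Z\cap A$ is $(x,h(y,z))$.
Hence $\Bl_ZW$ contains the open subset $\{x=wh(y,z)\}\cong\A^3_{(y,z,w)}$.
The assertion for a point is clear.
\end{proof}

\begin{lem}\label{lem:ci}
Let $L$ be a very ample divisor on $W$ such that $-K_W-L$ is ample.
Let $S\in|L|$ be a coordinate surface with finitely many singular points, and let $S'\in|L|$ be general.
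Then $C=S\cap S'$ is a smooth irreducible curve, and $\Bl_CW$ is a Fano $3$-fold with a chart.
\end{lem}

\begin{proof}
The first assertion is Bertini's theorem, and Lemma \ref{lem:chart} gives the chart.
Let $E$ be the exceptional divisor.
The pencil $|L-E|$ embeds $\Bl_CW$ into $W\times\P^1$, so the anticanonical class $(-K_W-L)+(L-E)$ is ample.
\end{proof}

\begin{lem}\label{lem:link}
Let $(W,L)=(\P^3,\mc O(3))$ or $(\Q^3,\mc O(2))$.
Let $S\in|L|$ be a coordinate surface whose singularities are finitely many double points.
Suppose that $S$ contains a rational normal curve $R$ of degree $d\in\{2,3\}$.
Then $S$ contains a smooth irreducible curve $C$ such that $\mc I_C\otimes L$ is globally generated and
\[
(\deg C,g(C))=
\begin{cases}
(9-d,\,9-2d)&\text{if }W=\P^3,\\
(8-d,\,4-d)&\text{if }W=\Q^3.
\end{cases}
\]
Moreover, $\Bl_CW$ is a Fano $3$-fold with a chart.
\end{lem}

\begin{proof}
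The sheaf $\mc I_R\otimes L$ is globally generated.
Take a general $S'\in|\mc I_R\otimes L|$ and write $X=S\cap S'=R\cup C$.
By Bertini's theorem, $C$ is smooth outside $\Sing S$ and does not contain $R$.
In particular $X$ is reduced.

Let $p\in\Sing S$.
If $p\notin R$, then $p\notin S'$.
If $p\in R$, then $S'$ is smooth at $p$ and its tangent plane is a general plane containing $T_pR$.
This plane is not a component of the tangent cone of $S$, so $X$ has multiplicity two at $p$.
Hence $C$ has multiplicity one at $p$.
Therefore $C$ is smooth.

Since $C$ and $R$ are linked \cite{PS74}, there is an exact sequence
\begin{equation}\label{eq:link}
0\to\mc I_X\to\mc I_C\to\omega_R\otimes\omega_X^{-1}\to 0,
\end{equation}
where $\omega_X=\mc O_X(2)$ if $W=\P^3$ and $\omega_X=\mc O_X(1)$ if $W=\Q^3$.
The space $H^1(\mc I_C)$ is dual to the cokernel of $H^0(\omega_X)\to H^0(\omega_X|_R)$, which vanishes because $R$ is projectively normal.
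Hence $C$ is connected, and \eqref{eq:link} gives its genus.

The line bundle $\omega_R\otimes\omega_X^{-1}\otimes L$ has degree $d-2\geq0$, and $H^1(\mc I_X\otimes L)=0$.
Hence $\mc I_C\otimes L$ is globally generated.
The last assertion follows as in Lemma \ref{lem:ci}.
\end{proof}

\section{The case of blow-ups of standard compactifications}\label{sec:blowups}

We use the descriptions of the classes in \cite{MM,MM03,Calabi}.

\begin{prop}\label{prop:toric}
Each of the following classes has a member with a chart:
\begin{enumerate}
\item[\textup{(1)}] \textup{Nos.\ 2-33 to 2-36, 3-25 to 3-31, 4-9 to 4-12, 5-2, 5-3.}
\item[\textup{(2)}] \textup{Nos.\ 2-24, 2-32, 3-17, 3-24, 6-1, 7-1, 8-1, 9-1, 10-1.}
\item[\textup{(3)}] \textup{Nos.\ 3-9, 4-2.}
\end{enumerate}
\end{prop}

\begin{proof}
The $3$-folds in (1) are toric.
Those in (2) are projectivized vector bundles over del Pezzo surfaces.
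Such a surface contains $\A^2$, over which the bundle is trivial.
Those in (3) are blow-ups of $\P_{\P^2}(\mc O\oplus\mc O(2))$ and $\P_{\P^1\times\P^1}(\mc O\oplus\mc O(1,1))$ along a curve in a torus invariant section, and some toric chart is disjoint from this section.
\end{proof}

\begin{prop}\label{prop:P3}
Each of the following classes has a member with a chart:
\begin{enumerate}
\item[\textup{(1)}] \textup{Nos.\ 2-4, 2-9, 2-12.}
\item[\textup{(2)}] \textup{Nos.\ 2-15, 2-19, 2-22, 2-25, 2-27, 2-30, 4-6.}
\item[\textup{(3)}] \textup{Nos.\ 3-6, 3-12, 3-18, 3-11, 3-16, 3-23.}
\item[\textup{(4)}] \textup{Nos.\ 2-28, 3-14.}
\end{enumerate}
\end{prop}

\begin{proof}
(1) The closure in $\P^3$ of $\{z=y(y-x^2)\}\subset\A^3$ is the coordinate surface
\[
S=\{zw^2=y^2w-x^2y\}.
\]
Its only singularity is the double point $x=y=w=0$.
It contains the conic $t\mapsto(t,t^2,0)$ and the twisted cubic $t\mapsto(t,t^2+t,t^3+t^2)$.
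Lemma \ref{lem:ci} gives No.\ 2-4.
Lemma \ref{lem:link} gives curves cut out by cubics with $(\deg C,g(C))=(7,5)$ and $(6,3)$, that is, Nos.\ 2-9 and 2-12.

(2) These classes contain the blow-ups of $\P^3$ along general curves on a smooth quadric surface, of bidegree $(3,3)$, $(2,3)$, $(1,3)$, $(2,2)$, $(1,2)$, $(1,1)$ and $(0,3)$ respectively.
In the complement of a tangent plane the quadric is $\{z=xy\}$, so it is a coordinate surface.
Hence Lemma \ref{lem:chart} applies.

(3) Let $C$ be an elliptic quartic, a twisted cubic or a conic, and take a smooth quadric surface containing $C$.
The first three classes are the blow-ups along $C$ and a disjoint line.
We remove a tangent plane containing the line.
The last three are obtained by blowing up a point $p\in C$ and then the strict transform of $C$.
We remove the tangent plane at $p$.
In both cases Lemma \ref{lem:chart} applies.

(4) The center is a plane cubic, together with a point in the case of No.\ 3-14.
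We remove the plane of the cubic.
\end{proof}

\begin{prop}\label{prop:Q3}
Each of the following classes has a member with a chart:
\begin{enumerate}
\item[\textup{(1)}] \textup{Nos.\ 2-7, 2-13, 2-17, 2-21, 2-23, 2-26.}
\item[\textup{(2)}] \textup{Nos.\ 2-29, 2-31, 3-19, 4-4, 5-1, 3-10, 3-15, 3-20.}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\Q^3=\{x_0x_4=2x_1x_3-x_2^2\}$.
Then $\{x_0=1\}$ is a chart with coordinates $x_1,x_2,x_3$, and $S=\Q^3\cap\{x_0x_3=x_1x_2\}$ is a coordinate surface.
The set $S\cap\{x_0=0\}$ is given by $x_0=x_2=x_1x_3=0$.
The Jacobian criterion shows that $S$ is smooth there except at $[0:0:0:0:1]$.
At this point $S$ has the local equation $x_1x_2=x_3(2x_1x_3-x_2^2)$, so it has a double point.

The curves $t\mapsto(0,t,0)$, $(t,t,t^2)$ and $(t,t^2,t^3)$ lie in $S$.
On them $x_4$ equals $-t^2$, $2t^3-t^2$ and $t^4$, so they are rational normal curves of degree $2$, $3$ and $4$.
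Lemma \ref{lem:ci} gives No.\ 2-7.
Lemma \ref{lem:link} gives curves with $(\deg C,g(C))=(6,2)$ and $(5,1)$, that is, Nos.\ 2-13 and 2-17.
Lemma \ref{lem:chart}, applied to the above quartic, to the above cubic, and to a general quadric section of the coordinate surface $\{x_2=0\}$, gives Nos.\ 2-21, 2-26 and 2-23.

(2) Every line or smooth conic in $\Q^3$ lies in the tangent hyperplane $T_p$ at some point $p\in\Q^3$.
The projection from $p$ identifies $\Q^3\setminus T_p$ with $\A^3$, and it maps the other hyperplane sections through $p$ to affine planes.
For the first five classes, all the centers lie over one line or conic, which we put in $T_p$.
For the last three, the center consists of two disjoint curves of degree at most two.
We put one of them in $T_p$.
The other lies in a hyperplane through $p$, so Lemma \ref{lem:chart} applies.
\end{proof}

\begin{prop}\label{prop:other}
Each of the following classes has a member with a chart:
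\begin{enumerate}
\item[\textup{(1)}] \textup{Nos.\ 2-14, 2-20.}
\item[\textup{(2)}] \textup{Nos.\ 3-7, 3-13, 4-7.}
\item[\textup{(3)}] \textup{Nos.\ 3-3, 3-5, 3-8, 3-21, 3-22, 4-5.}
\item[\textup{(4)}] \textup{Nos.\ 4-1, 4-3, 4-8, 4-13.}
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \cite{MU}, the $3$-fold $V_5\subset\P^6$ is defined by
\begin{gather*}
x_0x_4=4x_1x_3-3x_2^2,\quad x_0x_5=3x_1x_4-2x_2x_3,\quad x_0x_6=9x_2x_4-8x_3^2,\\
x_1x_6=3x_2x_5-2x_3x_4,\quad x_2x_6=4x_3x_5-3x_4^2.
\end{gather*}
Hence $\{x_0=1\}$ is a chart with coordinates $x_1,x_2,x_3$.
The linear system spanned by $x_0,\dots,x_3$ has the line $\{x_0=\dots=x_4=0\}$ as its base locus.
The member $\{x_3=0\}$ is smooth at the point $[0:\dots:0:1]$ of this line.
A general member is therefore a coordinate surface with finitely many singular points, and Lemma \ref{lem:ci} gives No.\ 2-14.
The closure of the $x_2$-axis is a twisted cubic, and Lemma \ref{lem:chart} gives No.\ 2-20.

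(2) Let $W=\{x_0y_2+x_1y_1+x_2y_0=0\}\subset\P^2\times\P^2$.
Then $\{x_0=y_0=1\}$ is a chart with coordinates $x_1,y_1,x_2$.
The smooth surface $S=W\cap\{x_0y_2=x_2y_0\}$ is a coordinate surface, since it meets the chart in $\{2x_2+x_1y_1=0\}$.
Lemma \ref{lem:ci} gives No.\ 3-7.
The curve $x=y=[1:t:-t^2/2]$ lies in $S$ and gives No.\ 3-13.
No.\ 4-7 is the blow-up along the disjoint curves $W\cap\{x=[1:0:0]\}$ and $W\cap\{y=[0:0:1]\}$.
The former is the closure of the $y_1$-axis, and the latter is disjoint from the chart.

(3) These are blow-ups of $\P^1_{[s_0:s_1]}\times\P^2_{[x:y:z]}$.
For No.\ 3-3 the center is the intersection of two divisors of bidegree $(1,2)$.
We apply Lemma \ref{lem:ci} to $\{s_0xy+s_1z^2=0\}$, which has two singular points and is a coordinate surface for $\{s_0=z=1\}$.

For No.\ 3-5 the center projects onto a smooth conic.
The same holds for a general member of No.\ 3-8, where the center is the intersection of divisors of bidegree $(0,2)$ and $(1,2)$.
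The product of $\P^1$ and the conic $\{yz=x^2\}$ is a coordinate surface, so Lemma \ref{lem:chart} applies.

For Nos.\ 3-21 and 3-22 we may assume that the center lies in $\{z=0\}$ and $\{s_0=0\}$ respectively.
No.\ 4-5 is obtained from No.\ 3-21 by blowing up $\P^1\times\{\text{a point}\}$, to which Lemma \ref{lem:chart} applies.

(4) These are blow-ups of $(\P^1)^3\supset\A^3_{(x,y,z)}$.
For No.\ 4-1 we apply Lemma \ref{lem:ci} to the closure of $\{z=xy\}$, which is a smooth divisor of tridegree $(1,1,1)$.
For Nos.\ 4-3 and 4-13 the center has tridegree $(1,1,2)$ or $(1,1,3)$, so we may assume that it lies in $\{x=y\}$.
For No.\ 4-8 it has tridegree $(0,1,1)$, so we may assume that it lies in $\{x=\infty\}$.
\end{proof}

Apart from \eqref{eq:eight}, the classes with $B_2\geq2$ which remain are Nos.\ 2-10, 2-16, 2-18, 3-2 and 3-4.

\section{The case of quadric fibrations}\label{sec:quadric}

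We remove from a quadric fibration one fiber and the tangent planes along a section, as in \cite{Nag19}.
The equations are chosen so that the curve to be blown up lies in a coordinate surface.

\begin{prop}\label{prop:quadric}
Each of \textup{Nos.\ 2-18, 3-4} and \textup{3-2} has a member with a chart.
\end{prop}

\begin{proof}
Let $F(s_0,s_1;y,z)$ be a general form of bidegree $(2,2)$.
The surface
\[
\{x(s_0^2z+s_1^2y)+F=0\}\subset\P^1_{[s_0:s_1]}\times\P^2_{[x:y:z]}
\]
is smooth along $\{y=z=0\}$ by inspection, and elsewhere by Bertini's theorem.
The double cover $W$ branched along it is of No.\ 2-18.
Where $s_0(s_0^2z+s_1^2y)\neq0$, we normalize $s_0=1$ and $z+s_1^2y=1$.
There $W$ is given by $w^2=x+F$, so we obtain a chart with coordinates $s_1,y,w$.
The fiber of $W\to\P^2$ over $[0:0:1]$ is smooth and lies in $\{y=0\}$.
Its blow-up is of No.\ 3-4 and has a chart by Lemma \ref{lem:chart}.

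Next consider the $\P^3$-bundle over $\P^1_{[s_0:s_1]}$ in which $s_i$, $y_i$ and $u_i$ $(i=0,1)$ have bidegree $(1,0)$, $(1,1)$ and $(0,1)$ respectively.
Let $W'$ be the hypersurface
\[
u_0(s_0^2y_0+s_1^3u_1)+F_1+u_1F_2+u_1^2F_3=0,
\]
where $F_k$ is a general form of degree $k$ in $s_0,s_1$ and of degree $3-k$ in $y_0,y_1$.
It is smooth for the same reason as above.
The normalization $s_0=1$, $y_0+s_1^3u_1=1$ gives a chart with coordinates $s_1,y_1,u_1$.
The smooth irreducible curve $Z=\{u_0=u_1=F_1=0\}$ lies in the coordinate surface $\{u_1=0\}$.
Hence $\Bl_ZW'$ has a chart.

The substitution $u_i=ex_i$ shows that $\Bl_ZW'$ is a member of $|2L+\mc O(2,3)|$ in $\P(\mc O\oplus\mc O(-1,-1)^{\oplus2})$ over $\P^1_{[x_0:x_1]}\times\P^1_{[s_0:s_1]}$.
Here $L=\{e=0\}$ is the tautological divisor, and its intersection with $\Bl_ZW'$ is irreducible.
This is the description of No.\ 3-2.
\end{proof}

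\section{The case of blow-ups of $V_4$}\label{sec:V4}

Lemma \ref{lem:chart} does not apply here, because $V_4$ has no chart.
We use coordinates $[t:x:y:z:u:v]$ on $\P^5$.

\begin{prop}\label{prop:16}
\textup{No.\ 2-16} has a member with a chart.
\end{prop}

\begin{proof}
Let $q_1,q_2$ be general quadratic forms in $t,x,y,z$, and set
\[
W=\{tu+yv=q_1,\ zu+xv=q_2\}.
\]
It is smooth along the line $\{t=x=y=z=0\}$ by inspection, and elsewhere by Bertini's theorem.
On $\{t=1\}$ we eliminate $u$ and put $\xi=x-yz$.
The equation becomes
\[
\xi v=q_2-zq_1=h(y,z)+\xi r(\xi,y,z)
\]
for some polynomials $h$ and $r$ with $\deg_\xi r\leq1$.
With $s=v-r$, we obtain
\[
W\cap\{t=1\}\cong\{\xi s=h(y,z)\}\subset\A^4_{(\xi,s,y,z)}.
\]
Choose $(y_0,z_0)$ with $h(y_0,z_0)=0$, and let $C$ be the closure of $\{s=y-y_0=z-z_0=0\}$.
On $C$, the functions $v$ and $u=q_1-yv$ are polynomials in $x$, of degree at most one and exactly two respectively.
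Hence $C$ is a smooth conic and $\Bl_CW$ is of No.\ 2-16.

On the open subset of the blow-up where $s$ generates the ideal of $C$, we have $y=y_0+sY$ and $z=z_0+sZ$.
Then $\xi=h(y_0+sY,z_0+sZ)/s$ is a polynomial in $s,Y,Z$.
Hence this open subset is $\A^3_{(s,Y,Z)}$.
\end{proof}

\begin{prop}\label{prop:10}
\textup{No.\ 2-10} has a member with a chart.
\end{prop}

\begin{proof}
For a general $c\in\C$, set
\[
W=\{tu+yv=x^2+z^2+ct^2,\ \ yu+xv=tz-y^2\}.
\]
Up to a constant, the discriminant of this pencil of quadrics is
\[
4\lambda^6-4\lambda^3\mu^3+4c\lambda^2\mu^4-\mu^6.
\]
It has six distinct roots for $c=0$, and hence for general $c$.
Thus $W$ is smooth.
The curve $C=W\cap\{u=v=0\}$ is a smooth elliptic curve since $c\neq0$.
Therefore $V=\Bl_CW$ is of No.\ 2-10.
We regard $V\subset W\times\P^1$ as the graph of $[u:v]$.
We shall assemble a chart from a copy of $\A^2\times\C^*$ and a copy of $\A^2$.

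\noindent\underline{Step 1}: We construct an open immersion $\Psi\colon\A^2_{(y,a)}\times\C^*_{(w)}\to V\setminus\{t=0\}$.
Define regular functions on the source by
\begin{align*}
h&=a-y\bigl(1+2ay^2+a^2(2y^4+c)\bigr), & x&=y^2+h/w,\\
G&=x^2+y^4+c, & z&=y^2+aG,\\
v'&=w-a^2y(x+y^2), & u'&=1+2ay^2+a^2G-yv'.
\end{align*}
They satisfy
\begin{equation}\label{eq:uv}
u'+yv'=1+2ay^2+a^2G,\qquad yu'+xv'=a.
\end{equation}
In particular $u'$ and $v'$ have no common zero.
Multiplied by $G$, the right-hand sides of \eqref{eq:uv} become $x^2+z^2+c$ and $z-y^2$.
Hence
\[
\Psi(y,a,w)=\bigl([1:x:y:z:Gu':Gv'],\,[u':v']\bigr)
\]
is a morphism to $V$.

The image point determines $x,y,z$ and $G$.
If $G\neq0$, it also determines $u'$ and $v'$.
If $G=0$, then \eqref{eq:uv} gives $u'+yv'-2y^2(yu'+xv')=1$, so $(u',v')$ is determined by $[u':v']$.
In both cases we recover $a=yu'+xv'$ and $w=v'+a^2y(x+y^2)$.
Thus $\Psi$ is injective, and it is an open immersion by Zariski's main theorem.
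From now on we regard $y,a,w$ as rational functions on $V$.
In the affine coordinates on $\{t=1\}$, they satisfy
\[
a=\frac{z-y^2}{x^2+y^4+c},\qquad w=\frac{h}{x-y^2}.
\]

\noindent\underline{Step 2}: We expand these functions along $P=W\cap\{t=0,\ y\neq0\}$, where $t,y$ are the homogeneous coordinates.
On $P$ we have $tz-y^2\neq0$, so $P$ is disjoint from $C$ and we may regard it as a subset of $V$.
We also have $tx-y^2\neq0$, so the equations of $W$ can be solved for $u$ and $v$ near $P$.
Hence $\tau=t/y$, $X=x/y$ and $Z=z/y$ are local coordinates along $P=\{\tau=0\}\cong\A^2_{(X,Z)}$.

The affine coordinates of Step 1 are $(x,y,z)=(X/\tau,1/\tau,Z/\tau)$.
Write $O(\tau^k)$ for $\tau^k$ times a function regular along $P$.
Then
\begin{align*}
a&=-\tau^2\bigl(1-\tau Z+O(\tau^2)\bigr), &
h&=-\tau^{-1}\bigl(1-2\tau Z+O(\tau^2)\bigr),\\
x-y^2&=-\tau^{-2}(1-\tau X), &
w&=\tau\bigl(1+\tau(X-2Z)+O(\tau^2)\bigr).
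\end{align*}
Consequently
\begin{equation}\label{eq:expansion}
y-\frac1w=X-2Z+O(\tau),\qquad \frac{a+w^2}{w^3}=2X-3Z+O(\tau).
\end{equation}

\noindent\underline{Step 3}: Consider the birational map
\[
\Phi=\Bigl(w,\ y-\frac1w,\ \frac{a+w^2}{w^3}\Bigr)\colon V\dashrightarrow\A^3.
\]
By Step 1, its inverse restricts to an open immersion from $\{w\neq0\}$ into $V\setminus\{t=0\}$.
By \eqref{eq:expansion}, $\Phi$ is regular and \'etale along $P$, and it maps $P$ isomorphically onto the plane $\{w=0\}$.
Being birational, it is a local isomorphism at each point of $P$.
Hence $\Phi^{-1}\colon\A^3\to V$ is an injective morphism, and therefore an open immersion.
\end{proof}

\section{Cohomology of boundary divisors}\label{sec:boundary}

In \S\ref{sec:boundary}--\S\ref{sec:jac}, we let $V$ be a Fano $3$-fold and $U\subset V$ an affine homology $3$-cell.
Then $D=V\setminus U$ is a divisor.
By Lefschetz duality, the inclusion $D\subset V$ induces isomorphisms on integral homology and cohomology in degrees at most four.
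In particular $D$ has $\rho=B_2(V)$ components $D_1,\dots,D_\rho$.

\begin{nota}\label{nota:res}
Fix a sequence of blow-ups $X_N\to\dots\to X_0=V$ along smooth irreducible centers over $\Sing D$ such that the strict transforms $S_i\subset X_N$ of the $D_i$ are smooth and pairwise disjoint.
We write:
\begin{itemize}
\item $Z_j\subset X_{j-1}$ and $E_j\subset X_j$: the $j$-th center and exceptional divisor.
\item $\nu\colon S=\bigsqcup_iS_i\to D$: the induced morphism.
\item $Y=\Sing D$ and $\wt Y=\nu^{-1}(Y)$.
\item $g_i$: the irregularity of $S_i$.
\end{itemize}
A \textit{branch} of $S_i$ is the normalization $B$ of an irreducible curve in $\wt Y\cap S_i$.
We write $q_B\colon B\to\Gamma(B)$ for the morphism onto the normalization of its image in $V$, which is a curve or a point.
We say that $B$ \textit{lies over} $\Gamma(B)$.
\end{nota}

\begin{lem}\label{lem:coh}
The following hold:
\begin{enumerate}
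\item[\textup{(1)}] $p_g(S_i)=0$ for each $i$.
\item[\textup{(2)}] The homomorphism
\begin{align*}
H^1(S,\Z)\oplus\bigoplus_\Gamma H^1(\Gamma,\Z)&\longrightarrow\bigoplus_BH^1(B,\Z),\\
(\alpha,(\eta_\Gamma))&\longmapsto(\alpha|_B-q_B^*\eta_{\Gamma(B)})_B
\end{align*}
is surjective. Here $B$ runs over the branches and $\Gamma$ over the distinct $\Gamma(B)$.
\item[\textup{(3)}] The Gysin map $\gamma\colon H^1(S,\Z)\to H^3(V,\Z)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
We use the exact sequence
\[
\cdots\to H^k(D)\to H^k(S)\oplus H^k(Y)\to H^k(\wt Y)\to H^{k+1}(D)\to\cdots
\]
with integral coefficients, and its analogue in homology.
They are compatible with the mixed Hodge structures \cite[Chapter 5]{PS08}.

Both $H^2(D)\cong\Pic V$ and $H^2(\wt Y)$ are of type $(1,1)$, which gives (1).

The group $H^2(D)$ is torsion-free of weight two, and $H^1(\wt Y)$ has weights at most one.
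Hence $H^1(S)\oplus H^1(Y)\to H^1(\wt Y)$ is surjective.
So is the pullback $H^1(\wt Y)\to\bigoplus_BH^1(B)$ to the normalization, and (2) follows.

Finally, $0\to H_3(S)\to H_3(D)\to H_2(\wt Y)$ is exact.
The last map is zero because $H_3(D)\cong H_3(V)$ has weight $-3$ and $H_2(\wt Y)$ is torsion-free of weight $-2$.
Poincar\'e duality now gives (3).
\end{proof}

Suppose that $g_i\geq1$.
Since $p_g(S_i)=0$, the Albanese map is a fibration $p_i\colon S_i\to C_i$ over a smooth curve of genus $g_i$, and it identifies $H^1(S_i,\Z)$ with $H^1(C_i,\Z)$ \cite[Chapter V]{BeaS}.
Let $f_i$ be a general fiber and put $n_i=-(S_i\cdot f_i)$.
For a branch $B$ of $S_i$, let $p_B\colon B\to C_i$ be the induced morphism and $k_B$ its degree.
We call $B$ \textit{horizontal} if $k_B>0$.

If $g_i\geq2$, then $\chi(\mc O_{S_i})<0$, so $f_i\cong\P^1$.
In this case a horizontal branch has genus at least two, and every other branch of $S_i$ is rational.

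We now recall the Hodge metrics.
For a smooth projective curve $C$, the polarization and the complex structure define a Euclidean norm on $H^1(C,\R)$.
The same holds for $H^3(X_j,\R)$, since $h^{1,0}(X_j)=h^{3,0}(X_j)=0$.
We need the following standard facts.
\begin{itemize}
\item The lattice $H^1(C,\Z)$ has covolume one. A sublattice which spans a Hodge substructure has covolume at least one in its span, because this covolume is the Pfaffian of an integral alternating form.
\item If $h$ is a morphism of curves of degree $d>0$, then $h_*$ is the adjoint of $h^*$ and $h_*h^*=d$.
\item There is an orthogonal decomposition $H^3(X_N)=H^3(V)\oplus\bigoplus_jH^1(Z_j)$ which respects the norms \cite[\S 3]{CG}.
\end{itemize}

If a branch $B$ is mapped onto a curve $Z_j$ by $S\to X_{j-1}$, we say that $B$ \textit{dominates} $Z_j$.
We then write $q_{jB}\colon B\to Z_j$ for this morphism, and $m_{jB}\geq1$ for the coefficient of $B$ in the pullback of $E_j$ to $S$.
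Define
\begin{equation}\label{eq:cj}
c_j\colon H^1(S)\to H^1(Z_j),\qquad c_j(\alpha)=\sum_{B\text{ dominates }Z_j}m_{jB}\,q_{jB*}(\alpha|_B).
\end{equation}

\begin{lem}\label{lem:norm}
For $\alpha=(\alpha_i)\in H^1(S,\R)=\bigoplus_iH^1(C_i,\R)$, we have
\[
|\gamma(\alpha)|^2=\sum_in_i|\alpha_i|^2-\sum_j|c_j(\alpha)|^2.
\]
\end{lem}

\begin{proof}
Let $\wt\gamma\colon H^1(S)\to H^3(X_N)$ be the Gysin map.
Since the $S_i$ are disjoint, the self-intersection formula gives
\[
\int_{X_N}\wt\gamma(\alpha)\wedge\wt\gamma(\alpha')=\sum_i(S_i\cdot f_i)\int_{C_i}\alpha_i\wedge\alpha'_i.
\]
Hence $|\wt\gamma(\alpha)|^2=\sum_in_i|\alpha_i|^2$.
The component of $\wt\gamma(\alpha)$ in $H^3(V)$ is $\gamma(\alpha)$.
Up to sign, its component in $H^1(Z_j)$ is obtained by pushing $\alpha$ forward to $X_j$, restricting to $E_j$ and pushing forward to $Z_j$.
By the projection formula this is $c_j(\alpha)$.
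\end{proof}

\section{Irregular boundary components}\label{sec:roots}

\begin{defi}
Suppose that $g_i\geq2$.
A \textit{root} of $S_i$ is a horizontal branch $B$ of $S_i$ such that $\Gamma(B)$ is a point or a rational curve.
\end{defi}

The aim of this section is the following.

\begin{prop}\label{prop:root}
If $g_i\geq2$ and $D_i$ is nef, then $S_i$ has a root.
\end{prop}

The proof uses that Lemma \ref{lem:coh} (2) holds over $\Z$, through the next lemma.
For a finite morphism $q\colon B\to\Gamma$ of smooth curves and $\beta\in H^1(B,\R)$, we write $\beta=\beta^++\beta^-$, where $\beta^+$ lies in $q^*H^1(\Gamma,\R)$ and $\beta^-$ is orthogonal to it.

\begin{lem}\label{lem:lattice}
Let $d=\deg q$.
Let $L\neq0$ be a Euclidean lattice of covolume at least one, and let $\lambda\colon L\to H^1(B,\Z)$ be a homomorphism such that
\[
\lambda(L)+q^*H^1(\Gamma,\Z)=H^1(B,\Z).
\]
If $\lambda^-\colon L_\R\to H^1(B,\R)$ is injective, then the product of its singular values is at most $d^{-g(\Gamma)}$.
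In any case there is a nonzero $\eta\in L_\R$ with $|\lambda(\eta)^-|\leq|\eta|$.
\end{lem}

\begin{proof}
If $\lambda^-$ is injective, then the above sum is direct.
Hence the covolumes of $\lambda^-(L)$ and $q^*H^1(\Gamma,\Z)$ have product one.
The latter covolume is $d^{g(\Gamma)}$, which gives the first assertion.
The second follows from it, and is trivial if $\lambda^-$ has a kernel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
Suppose that $S_i$ has no root.
We write $C$, $f$ and $n$ for $C_i$, $f_i$ and $n_i$.
In this proof a branch means a horizontal branch of $S_i$, and $\alpha$ denotes an element of $H^1(C,\R)$.
By assumption each $\Gamma(B)$ is a curve of positive genus.

\noindent\underline{Step 1}: We derive an inequality from the ampleness of $-K_V$.
Let $\mu_j$ be the degree on $f$ of the pullback of $E_j$.
Since no branch is contracted in $V$, we have $\mu_j=\sum_Bm_{jB}k_B$, where $B$ runs over the branches dominating $Z_j$.
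In particular $\mu_j=0$ if $Z_j$ is a point.
The adjunction formula gives
\[
n-2=(K_{X_N}\cdot f)=(K_V\cdot\nu_*f)+\sum_j\mu_j\leq-1+\sum_j\mu_j.
\]
Put $R_j(\alpha)=|c_j(\alpha)|^2-\mu_j|\alpha|^2$.
Since $\gamma$ is injective, Lemma \ref{lem:norm} yields
\begin{equation}\label{eq:key}
\sum_jR_j(\alpha)<|\alpha|^2\quad\text{for all }\alpha\neq0.
\end{equation}

We call $\Gamma$ a \textit{seam} if the branches over $\Gamma$ have total degree at least two over it.
Suppose that $B$ dominates $Z_j$ and that $\Gamma(B)$ is not a seam.
Then $B$ is the only branch dominating $Z_j$, and $q_{jB}$ is an isomorphism.
Hence
\begin{equation}\label{eq:nonseam}
|c_j(\alpha)|^2=m_{jB}^2k_B|\alpha|^2,\qquad R_j(\alpha)\geq0.
\end{equation}
If $\Gamma$ is a seam, then $X_N\to V$ is not an isomorphism over its generic point.
The first center which maps onto the image of $\Gamma$ is isomorphic to $\Gamma$, and all the branches over $\Gamma$ dominate it.
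In Steps 2--4 we show that there is no seam.

\noindent\underline{Step 2}: Suppose that two branches $B$ and $B'$ lie over the same $\Gamma$.
By Lemma \ref{lem:coh} (2), the map
\begin{equation}\label{eq:two}
H^1(C,\Z)\oplus H^1(\Gamma,\Z)\to H^1(B,\Z)\oplus H^1(B',\Z)
\end{equation}
is surjective.
Hence the four curves have the same genus, the four morphisms between them are isomorphisms, and \eqref{eq:two} is bijective.

Apply Lemma \ref{lem:coh} (2) to elements whose components at $B$ and $B'$ vanish.
Their preimages have zero components in $H^1(C)$ and $H^1(\Gamma)$.
It follows that no third branch lies over $\Gamma$.
It also follows that, for $\Gamma'\neq\Gamma$, the group $H^1(\Gamma')$ surjects onto the sum of the first cohomology groups of the branches over $\Gamma'$.
By the Riemann--Hurwitz formula, $\Gamma'$ is not a seam.

We identify $\Gamma$ with $C$ by means of $B$.
Then $B'$ induces an isometry $\zeta$ of $H^1(C,\Z)$ of finite order, and $\det(1-\zeta)=\pm1$ because \eqref{eq:two} is bijective.
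The order of an eigenvalue of $\zeta$ is therefore neither one nor a prime power, so it is at least six.
As the set of eigenvalues is Galois invariant, there is an $\alpha\neq0$ with $\langle\alpha,\zeta\alpha\rangle\geq|\alpha|^2/2$.

If $B$ or $B'$ dominates $Z_j$, then $c_j(\alpha)=m\alpha+m'\zeta\alpha$ and $\mu_j=m+m'$ for some integers $m,m'\geq0$.
Thus $R_j(\alpha)\geq mm'|\alpha|^2$.
For the first such center $mm'\geq1$.
Together with \eqref{eq:nonseam}, this contradicts \eqref{eq:key}.

\noindent\underline{Step 3}: By Step 2, exactly one branch $B$ lies over each seam $\Gamma$.
Put $d=\deg q_B\geq2$, $k=k_B$ and $\beta=p_B^*\alpha$, so that $|\beta|^2=k|\alpha|^2$.
We claim that
\begin{equation}\label{eq:seam}
|\beta^-|^2\leq\tfrac12|\beta|^2\ \Longrightarrow\ \sum_{j:\,B\text{ dominates }Z_j}R_j(\alpha)\geq(d-1)k|\alpha|^2-d|\beta^-|^2\geq0.
\end{equation}
Indeed, we have $R_j(\alpha)=m_{jB}^2|q_{jB*}\beta|^2-m_{jB}|\beta|^2$.
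If $\deg q_{jB}=1$, then $|q_{jB*}\beta|=|\beta|$.
Otherwise, since $q_B$ factors through $q_{jB}$, we have
\[
|q_{jB*}\beta|^2\geq(\deg q_{jB})|\beta^+|^2\geq|\beta|^2.
\]
Hence all the terms are nonnegative.
The term of the first center is at least $d|\beta^+|^2-|\beta|^2$, which proves \eqref{eq:seam}.

\noindent\underline{Step 4}: Suppose first that $\Gamma$ is the only seam.
If $\beta^-=0$ for some $\alpha\neq0$, then \eqref{eq:nonseam} and \eqref{eq:seam} contradict \eqref{eq:key}.
Hence $\alpha\mapsto\beta^-$ is injective.
Then $g(B)\geq g(C)+g(\Gamma)>g(C)$, so $k\geq2$.

The map $\alpha\mapsto\beta^+$ has rank at most $2g(\Gamma)$.
Hence all but at most $2g(\Gamma)$ singular values of $\alpha\mapsto\beta^-$ equal $\sqrt k$.
By Lemmas \ref{lem:coh} (2) and \ref{lem:lattice}, the product of all the singular values is at most $d^{-g(\Gamma)}$.
Therefore $d|\beta^-|^2\leq|\alpha|^2$ for some $\alpha\neq0$.
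Now \eqref{eq:nonseam} and \eqref{eq:seam} give
\[
\sum_jR_j(\alpha)\geq\bigl((d-1)k-1\bigr)|\alpha|^2\geq|\alpha|^2,
\]
contrary to \eqref{eq:key}.

Suppose next that the seams are $\Gamma_1,\dots,\Gamma_r$ with $r\geq2$.
We attach the index $s$ to the data of $\Gamma_s$, and we may assume that $k_1\geq k_2$.
Let $L$ be the group of $\eta\in H^1(\Gamma_2,\Z)$ for which there is an $\alpha\in H^1(C,\Z)$ with
\[
p_{B_2}^*\alpha=q_{B_2}^*\eta\quad\text{and}\quad p_{B_s}^*\alpha\in q_{B_s}^*H^1(\Gamma_s,\Z)\ \text{ for all }s\geq3.
\]
The element $\alpha$ is determined by $\eta$, and $d_2|\eta|^2=k_2|\alpha|^2$.
The lattice $L$ spans a Hodge substructure, so its covolume is at least one.
Put $\lambda(\eta)=p_{B_1}^*\alpha$.
Lemma \ref{lem:coh} (2) shows that
\[
\lambda(L)+q_{B_1}^*H^1(\Gamma_1,\Z)=H^1(B_1,\Z).
\]
In particular $L\neq0$, since $g(B_1)>g(\Gamma_1)$.
By Lemma \ref{lem:lattice}, there is a nonzero $\eta\in L_\R$ whose associated $\alpha$ satisfies
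\[
|\beta_1^-|^2\leq|\eta|^2=\frac{k_2}{d_2}|\alpha|^2\leq\frac12|\beta_1|^2.
\]
Moreover $\beta_s^-=0$ for $s\geq2$.
By \eqref{eq:seam}, every seam contributes nonnegatively to $\sum_jR_j(\alpha)$, and $\Gamma_2$ contributes at least $|\alpha|^2$.
This contradicts \eqref{eq:key}.

\noindent\underline{Step 5}: We have shown that there is no seam.
Thus each $Z_j$ with $\mu_j>0$ is dominated by a single branch $B$, and $B\cong Z_j$.
Write $m_j=m_{jB}$.
By the projection formula, $m_j$ is the multiplicity along $Z_j$ of the strict transform of $D_i$.
Hence
\[
(D_i\cdot\nu_*f)=-n+\sum_jm_j\mu_j.
\]
On the other hand, Lemma \ref{lem:norm} and \eqref{eq:nonseam} give $|\gamma(\alpha)|^2=(n-\sum_jm_j\mu_j)|\alpha|^2$.
Since $\gamma$ is injective, we obtain $(D_i\cdot\nu_*f)<0$.
This contradicts the nefness of $D_i$.
\end{proof}

\section{Intermediate Jacobians}\label{sec:jac}

Put $I=\{i\mid g_i\geq2\}$.
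In Lemma \ref{lem:rooted} and Proposition \ref{prop:jac}, we assume that $S_i$ has a root $B_i$ for each $i\in I$.

\begin{lem}\label{lem:rooted}
The following hold:
\begin{enumerate}
\item[\textup{(1)}] $B_i\to C_i$ is an isomorphism for each $i\in I$.
\item[\textup{(2)}] Let $B\neq B_i$ be a horizontal branch of $S_i$ with $i\in I$. Then $q_B$ is an isomorphism, and no other branch of $S$ lies over $\Gamma(B)$. In particular $B_i$ is the only root of $S_i$.
\item[\textup{(3)}] A branch of $S$ of genus at least two which lies over a point or a rational curve is one of the $B_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:coh} (2), $H^1(C_i)\to H^1(B_i)$ is surjective, which gives (1).

If an element of $\bigoplus_BH^1(B)$ has zero components at all the $B_i$, then any preimage has $\alpha_i=0$ for all $i\in I$.
Hence, for $B$ as in (2), the map $q_B^*$ is surjective.
Thus $q_B$ is an isomorphism and $g(\Gamma(B))\geq2$.
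Let $B'$ be another branch over $\Gamma(B)$, say of $S_{i'}$.
If we also require the component at $B$ to vanish, then $\eta_{\Gamma(B)}=0$.
Hence $H^1(B')$ is zero if $i'\in I$, and is a quotient of $H^1(S_{i'})$ if $i'\notin I$.
Both are impossible, since $g(B')\geq2$.
This proves (2).

For a branch $B$ of $S_i$ as in (3), the map $H^1(S_i)\to H^1(B)$ is surjective.
Hence $i\in I$ and $B$ is a root.
\end{proof}

We recall that a principally polarized abelian variety is the product of uniquely determined indecomposable subvarieties.
Moreover, an abelian subvariety on which the polarization is principal is a product of some of them \cite[\S 3]{CG}.

\begin{prop}\label{prop:jac}
If $\rho\leq3$, then $J(V)$ is a product of Jacobians of curves.
\end{prop}

\begin{proof}
For $i\in I$, let $t_i$ be the least $t$ such that $B_i\to X_t$ is birational onto its image, and let $Y_i\subset X_{t_i}$ be this image.
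Note that $t_i\geq1$.
We call $i,i'\in I$ equivalent if $(t_i,Y_i)=(t_{i'},Y_{i'})$.
We call $Z_j$ \textit{low for $i$} if $j\leq t_i$, the branch $B_i$ dominates $Z_j$, and $g(Z_j)>0$.
In this case $g(Z_j)<g_i$.
The low centers and the number $g_i$ depend only on the equivalence class of $i$.

Let $K$ be an equivalence class, and let $C$ be the normalization of the common curve $Y_i$.
By Lemma \ref{lem:rooted} (1), we can identify $C_i$ with $C$ for all $i\in K$.
Put
\[
H_K=\bigoplus_{i\in K}H^1(C_i,\Z)=\Z^K\otimes H^1(C,\Z).
\]
We prove the following by descending induction on $g(C)$:
\begin{itemize}
\item[$(*)$] No center is low for $K$, and $\gamma(H_K)$ defines a factor $J(C)^{\sharp K}$ of $J(V)$.
\end{itemize}

\noindent\underline{Step 1}: Let $Z_j$ be a center which is not low for $K$ and satisfies $c_j|_{H_K}\neq0$.
We claim that $|c_j(\alpha)|^2$ depends only on $(\alpha_i)_{i\in K}$, and equals $\sum_{i,i'\in K}a_{ii'}\langle\alpha_i,\alpha_{i'}\rangle$ for a symmetric integral matrix $(a_{ii'})$.

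Some horizontal branch $B$ of $S_i$ with $i\in K$ dominates $Z_j$.
If $B\neq B_i$, then Lemma \ref{lem:rooted} (2) gives $|c_j(\alpha)|^2=m_{jB}^2k_B|\alpha_i|^2$.

If $B=B_i$, then $j>t_i$, so $Z_j\to Y_i$ is birational and $Z_j\cong C$.
By Lemma \ref{lem:rooted} (3), every branch dominating $Z_j$ is a root $B_{i'}$.
If $B_{i'}\to Z_j$ had degree at least two, then we would have $g_{i'}>g(C)$ and $Z_j$ would be low for $i'$.
The induction hypothesis excludes this.
Hence the degree is one, which implies $i'\in K$.
Therefore $c_j(\alpha)$ is an integral linear combination of the $\alpha_{i'}$ with $i'\in K$, and the claim follows.

\noindent\underline{Step 2}: Consider the injective morphism of Hodge structures
\[
\gamma'=\bigl(\gamma,(c_j)_{j\text{ low}}\bigr)\colon H_K\to H^3(V,\Z)\oplus\bigoplus_{j\text{ low}}H^1(Z_j,\Z),
\]
where ``low'' means low for $K$ and we suppress the Tate twist.
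By Lemma \ref{lem:norm} and Step 1, we have $|\gamma'(\alpha)|^2=\sum\Lambda_{ii'}\langle\alpha_i,\alpha_{i'}\rangle$ for a positive definite symmetric integral matrix $\Lambda$.
We claim that $\det\Lambda=1$.

Denote adjoints by $\dagger$.
Lemma \ref{lem:norm} says that
\[
\gamma^\dagger\gamma=\operatorname{diag}(n_i)-\sum_jc_j^\dagger c_j.
\]
This is an automorphism of $H^1(S,\Z)$, because $\gamma$ is an isomorphism of integral Hodge structures and both $\bigoplus_iH^1(C_i,\Z)$ and $H^3(V,\Z)$ are principally polarized.
Hence its eigenvalues are algebraic units.

Let $h\colon C\to Z$ be the morphism onto the normalization of the image of $Y_i$ in $X_{t_i-1}$.
Then $Z$ is a point or a curve of genus less than $g(C)$.
Hence $P=\ker h_*\subset H^1(C,\R)$ is nonzero.
The morphisms from $C$ to the low centers factor through $h$, so the corresponding $c_j$ vanish on $\R^K\otimes P$.
By Step 1, the operator $\gamma^\dagger\gamma$ preserves $\R^K\otimes P$ and acts on it as $\Lambda\otimes1$.
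Thus the eigenvalues of $\Lambda$ are units, and $\det\Lambda=1$.

\noindent\underline{Step 3}: A positive definite unimodular lattice of rank at most three has an orthonormal basis.
Hence $\gamma'$ embeds $J(C)^{\sharp K}$ as a factor of $J(V)\times\prod_{j\text{ low}}J(Z_j)$.
Each copy of $J(C)$ is an indecomposable factor, and $g(Z_j)<g(C)$ for each low center.
Therefore each copy lies in $J(V)$.
This means that $c_j|_{H_K}=0$ for each low center.
On the other hand, for a low center and $i\in K$, the map $c_j$ restricts on $H^1(C_i)$ to $m_{jB_i}q_{jB_i*}\neq0$.
Hence no center is low for $K$, and $(*)$ is proved.

Since $\gamma$ is injective, different classes $K$ give different indecomposable factors.
The product of the remaining factors of $J(V)$ has dimension $\sum_{i\notin I}g_i\leq\rho\leq3$.
Every principally polarized abelian variety of dimension at most three is a product of Jacobians \cite{OU}, which completes the proof.
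\end{proof}

To conclude, we need the following known results.

\begin{thm}\label{thm:known}
Let $W$ be a Fano $3$-fold.
\begin{enumerate}
\item[\textup{(1)}] If $W$ is rational, then $J(W)$ is a product of Jacobians.
\item[\textup{(2)}] If $B_2(W)\geq2$ and $W$ is not in \eqref{eq:eight}, then $W$ is rational.
\item[\textup{(3)}] If $W$ is in \eqref{eq:eight} and is not of No.\ \textup{2-1}, then $J(W)$ is not a product of Jacobians.
\item[\textup{(4)}] If $W$ is of No.\ \textup{2-1}, then $W$ is irrational.
\end{enumerate}
\end{thm}

The assertions (1), (2) and (4) are in \cite{CG}, \cite{AB} and \cite{Gri} respectively.
As for (3), Nos.\ 2-5 and 2-11 are blow-ups of cubic $3$-folds \cite{CG}, and No.\ 2-3 is a blow-up of a quartic double solid \cite{Voi}.
Nos.\ 2-2, 2-6 and 2-8 are conic bundles over $\P^2$ with discriminant of degree $8$, $6$ and $6$ \cite[Th\'eor\`eme 4.9]{Bea}.
No.\ 3-1 is a conic bundle over $\P^1\times\P^1$ with discriminant of bidegree $(4,4)$ \cite[\S 10]{Sho}.

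\begin{proof}[Proof of Theorem \ref{thm:A3}]
Theorem \ref{thm:known} gives $(1)\Rightarrow(3)$ and $(2)\Leftrightarrow(3)$.
Propositions \ref{prop:toric}--\ref{prop:other}, \ref{prop:quadric}, \ref{prop:16} and \ref{prop:10} give $(3)\Rightarrow(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
If $B_2(V)=1$, then $U\cong\A^3$ as recalled in \S\ref{sec:intro}, so $V$ is rational.
By Theorem \ref{thm:known} (1) and (2), we may therefore assume that $V$ is in \eqref{eq:eight}.
Then $\rho\leq3$.

A prime divisor on $V$ which is not nef is negative on an extremal ray, so it is the exceptional divisor of an extremal contraction.
By \cite{MM}, such a divisor is ruled over an elliptic curve for Nos.\ 2-1, 2-3 and 2-5, is rational for Nos.\ 2-8 and 2-11, and does not exist for Nos.\ 2-2, 2-6 and 3-1.
Hence $D_i$ is nef whenever $g_i\geq2$.
By Propositions \ref{prop:root} and \ref{prop:jac}, $J(V)$ is a product of Jacobians.

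Theorem \ref{thm:known} (3) now shows that $V$ is of No.\ 2-1, that is, the blow-up of some $V_1$ along an elliptic curve.
Since $J(V_1)$ is a factor of $J(V)$, the case (b) holds.
\end{proof}

\end{document}
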